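\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{UNIVERSAL QUANTIFICATION OF EDDY INTERACTIONS\\ ON LOGARITHMIC SPIRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fluctuations in the atmosphere look alike over a wide range of scales. Selvam proposed that the underlying eddies form a logarithmic spiral with a Penrose pattern inside. We examine this proposal for wave vectors, which interact in triads, by classifying the triads on every planar logarithmic spiral lattice, with any scale ratio, turning angle and number of arms. The results are as follows.
(a): A wave vector splits into an ordered pair of others in at most $20$ ways. The bound is attained exactly when the lattice contains the thirtyfold form of the Penrose lattice, or one particular six-armed spiral or its mirror image.
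(b): Barotropic flow on such a lattice moves energy between scales only if the turning angle is an irrational multiple of $\pi$. A cascade therefore requires a true spiral and is impossible on the Penrose lattice.
(c): A randomly stirred tracer does cascade on the Penrose lattice, and its spectrum converges to an exact inverse power law with an explicit amplitude.
In arithmetic terms, (a) says that $x+y=1$ has at most $20$ solutions in any multiplicative group of complex numbers of rank one. The general bound of Beukers and Schlickewei gives $2^{24}$.
\end{abstract}

\section{Introduction}

Self-similar cloud fields and power law spectra have led many authors to picture the atmosphere as a hierarchy of eddies. Selvam [1] announced, on the basis of a cell dynamical system model, that the hierarchy is self-organized, that it is a logarithmic spiral with Penrose internal structure, and that its eddies obey Kepler's third law. The note [1] contains no definitions or proofs. It leaves open which spiral hierarchies can interact at all, and whether the Penrose pattern is special among them.

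These questions become precise in wave vector space. G\"urcan, Xu and Morel [2] introduced spiral chains $\{\pm z^n\}$ for two-dimensional turbulence. They tabulated the chains whose triads span at most nine steps, and noticed one, connected with the plastic number, that carries two kinds of triad. Campolina and Mailybaev [3] classified the triads of the real lattices $\{\pm\lambda^n\}$ for $\lambda\ge1.05$ by a computer-assisted proof, and conjectured the result for all $\lambda>1$. M.~and L.~Przybylski [4] recently proved this conjecture by Ljunggren's method [5]. Theirs is the closest earlier result. It concerns collinear triads only.

Counting triads means counting solutions of the unit equation $x+y=1$. This equation was studied in number fields of unit rank one by Nagell [6]; see also Lenstra [7]. The examples with $18$ and $20$ solutions in the quartic fields of discriminants $125$ and $117$ are classical. For an arbitrary subgroup of $(\mathbb C^\times)^2$ of rank $r$, Beukers and Schlickewei [8] proved that there are at most $2^{8r+8}$ solutions. Our problem has $r=2$.

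Our main result, Theorem 1, gives the optimal bound and the complete classification for all groups of rank one, with no restriction on the number field or on the roots of unity present. Theorems 2 and 3 give the dynamical consequences.

\section{Model concepts}

Identify horizontal wave vectors with complex numbers and put $p\times q=\operatorname{Im}(\bar pq)$. Write $\tau=(1+\sqrt5)/2$, let $\mu$ be the group of all roots of unity, and let $\zeta$ denote either primitive sixth root of unity.

A \emph{spiral lattice} is a group
\[
\Lambda(N,z)=\{e^{2\pi ij/N}z^n:\ j,n\in\mathbb Z\},\qquad N\text{ even},\quad \rho=|z|>1 .
\]
Its turning angle is $\arg z$, and its $n$th \emph{shell} consists of its points with $|k|=\rho^n$. We call $\Lambda(10,\tau)$ the \emph{Penrose lattice}. More generally, a subgroup $\Gamma$ of $\mathbb C^\times$ has \emph{rank at most one} if any two of its elements are multiplicatively dependent. It need not be discrete or finitely generated. Put
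\[
\nu(\Gamma)=\#\{(x,y)\in\Gamma^2:\ x+y=1\}.
\]
This is also the number of splittings $k=p+q$ in $\Gamma$ of any $k\in\Gamma$.

A \emph{triad} is a triple $(k_1,k_2,k_3)$ of nonzero complex numbers with sum zero. Its \emph{shape} is its class under permutations and multiplication by a common nonzero complex factor. Reflections are not allowed. A group \emph{carries} the shape if it contains all the ratios $-k_i/k_j$.

A solution of $x+y=1$ gives the triad $(x,y,-1)$. The equilateral shape accounts for two solutions, the shape $(1,1,-2)$ for three, and any other shape for six. A shape is \emph{proper} if it is not equilateral, and \emph{scalene} if its three lengths are distinct. The isosceles shape with apex angle $\theta\in(0,\pi]$ is
\[
I(\theta)=(1,-e^{i\theta},e^{i\theta}-1).
\]

\section{Model predictions}

\subsection*{(a) The universal bound}

\begin{theorem}
Let $\Gamma\subset\mathbb C^\times$ be a group of rank at most one. If it carries more than one proper shape, then all its proper shapes belong to one of the following families.
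\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Penrose & $I(36^\circ),\ I(108^\circ),\ (1,\tau,-\tau^2)$\\
dodecagonal & $I(30^\circ),\ I(150^\circ)$\\
binary & $I(90^\circ),\ I(180^\circ)$\\
plastic & $(\sigma^3,-\sigma,1),\ (\sigma^5,\sigma^4,1)$\\
quartic & $(w^2,w,\zeta),\ (w^3,\zeta^2w,-\zeta),\ (w^3,-\zeta^2w^2,-\zeta^2)$\\
\hline
\end{tabular}
\end{center}
Here $\sigma$ is a fixed root of $\sigma^3-\sigma+1=0$, and $w$ is the root of $w^2+w+\zeta=0$ with $|w|>1$. Consequently
\[
\nu(\Gamma)\le20,
\]
with equality if and only if $\Gamma$ contains $\Lambda(30,\tau)$ or $\Lambda(6,w)$.
\end{theorem}

The two choices of $\zeta$ give mirror images. The triangles $I(36^\circ)$ and $I(108^\circ)$ are the half-tiles of the Penrose tiling. The Penrose lattice has $\nu=18$, and $\Lambda(30,\tau)$ adds the equilateral triad to it.

\subsection*{(b) A cascade requires a spiral}

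The barotropic vorticity equation restricted to a spiral lattice $\Lambda$ is
\begin{equation}\label{euler}
\frac{d\Omega_k}{dt}=\frac12\sum_{\substack{p+q=k\\ p,q\in\Lambda}}(p\times q)\bigl(|q|^{-2}-|p|^{-2}\bigr)\Omega_p\Omega_q,
\qquad \Omega_{-k}=\overline{\Omega_k}.
\end{equation}
The energy of shell $n$ is $E_n=\frac12\rho^{-2n}\sum_{|k|=\rho^n}|\Omega_k|^2$. Call $\Lambda$ \emph{cascading} if some $E_n$ is nonconstant for some square-summable solution.

\begin{theorem}
Let $\Lambda=\Lambda(N,z)$.
\begin{enumerate}
\item[(i)] $\Lambda$ is cascading if and only if it carries a non-collinear scalene shape.
\item[(ii)] If $\arg z\in\pi\mathbb Q$, then $\Lambda$ is not cascading. In particular, every shell energy is conserved on the Penrose lattice. The cascading lattices with $\nu=20$ are exactly those containing $\Lambda(6,w)$.
\item[(iii)] If $\Lambda$ is cascading and carries just one proper shape, then $\Omega_k=|k|^s$, with $s$ real, is steady if and only if $s=0$ or $s=2/3$.
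\end{enumerate}
\end{theorem}

The two exponents in (iii) give the familiar energy spectra $k^{-3}$ and $k^{-5/3}$, whose steadiness on spiral chains was shown in [2]. Kepler's third law for the turnover time $1/\Omega_k$ would require $s=3/2$. It is thus excluded as a steady state of this form on every cascading lattice outside the plastic and quartic families.

\subsection*{(c) Self-organization of a tracer}

Let a passive tracer on $\Lambda$ be stirred by independent white-in-time stream function modes of intensity $|p|^{\gamma-4}$, where $\gamma>0$. As in Kraichnan's model [9], the variances $C_k$ of the tracer modes obey a closed equation,
\begin{equation}\label{tracer}
\frac{dC_k}{dt}=\sum_{q\in\Lambda}r(k,q)(C_q-C_k)+F_k .
\end{equation}
Here $r(k,q)=(k\times q)^2|k-q|^{\gamma-4}$ if $k-q\in\Lambda$, and $r(k,q)=0$ otherwise. The source $F\ge0$ is supported on shell $0$ and has total strength $\varepsilon$. We use the minimal nonnegative solution, obtained by absorbing variance above a cutoff wave number and letting the cutoff tend to infinity. Put
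\[
S_n(t)=\sum_{|k|=\rho^n}C_k(t),\qquad j(x)=\log_\rho|x|,\qquad V=\sum_{x\in\Lambda}r(1,x)\,j(x).
\]

\begin{theorem}
Suppose that the integers $j(x)$ with $r(1,x)>0$ generate $\mathbb Z$. Then $V>0$. For all nonnegative summable initial data, $S_n(t)$ converges to a limit $S_n^*$ that is independent of the data, and $\rho^{\gamma n}S_n^*\to\varepsilon/V$ as $n\to\infty$. On the Penrose lattice,
\[
S_n^*=\frac{\varepsilon\,\tau^{-\gamma n}}{2\sin^2 36^\circ\,(\tau^\gamma+\tau^2)(1-\tau^{-\gamma})}\qquad\text{for every }n\ge0 .
\]
\end{theorem}

\section{Derivation of prediction (a)}

We encode each scalene shape by a trinomial and compare trinomials that have a common root. This is also the plan of [4] for real lattices. The additional ingredient is a factorization theorem over the field $K=\mathbb Q(\mu)$, which treats all numbers of arms at once.

\subsection{Trinomials over the field of all roots of unity}

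For a nonzero algebraic integer $a\in K$, let $\mathcal M(a)$ be the mean of $|a'|^2$ over its conjugates $a'$, as in Cassels [10]. The product of these numbers is a positive integer, so $\mathcal M(a)\ge1$ by the inequality of arithmetic and geometric means. Equality forces every $|a'|=1$, and then $a\in\mu$ by Kronecker's theorem. We combine this with Ljunggren's device [5] of reversing one factor of a polynomial.

\begin{lemma}
Let $f=X^n+\alpha X^m+\beta$, with $0<m<n$ and $\alpha,\beta\in\mu$, and put $d=\gcd(n,m)$. Exclude the case in which both $n=2m$ and $\beta=-\alpha^2$. Let $z\notin\mu$ be a root of $f$, with monic minimal polynomial $P$ over $K$. Then $f=PH$, where $H$ is a product of at most two distinct factors $X^d-\eta$ with $\eta\in\mu$.
\end{lemma}

\begin{proof}
Put $H=f/P$. For $G=\sum G_iX^i$ write $\widetilde G=\sum\overline{G_i}X^{-i}$. The polynomial
\[
W=P\cdot X^{\deg H}\widetilde H
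\]
has degree $n$ and a nonzero constant term, and its coefficients are algebraic integers of $K$. It satisfies $W\widetilde W=f\widetilde f$.

The constant terms of this identity give $\sum|W_i|^2=3$. Complex conjugation commutes with all automorphisms of $K$, so averaging over conjugates gives $\sum_{W_i\ne0}\mathcal M(W_i)=3$. Hence $W$ has either two terms, or three terms with coefficients in $\mu$.

The part of $f\widetilde f$ of positive degree is
\[
\bar\beta X^n+\bar\alpha X^{n-m}+\alpha\bar\beta X^m .
\]
If $W$ has two terms, the last two terms here must cancel, which is the excluded case. Therefore $W/W_n=X^n+\delta X^j+\beta'$ with $0<j<n$ and $W_n,\delta,\beta'\in\mu$. Comparing terms of positive degree gives $\beta'=\beta$ and
\[
\bar\delta X^{n-j}+\delta\bar\beta X^j=\bar\alpha X^{n-m}+\alpha\bar\beta X^m .
\]
The two pairs of monomials have the same sum and the same product $\bar\beta X^n$, so they agree up to order. Thus $\delta X^j$ equals $\alpha X^m$ or $\beta\bar\alpha X^{n-m}$. In the first case $W$ is proportional to $f$, so $X^{\deg H}\widetilde H$ is proportional to $H$. In the second case $W$ is proportional to $X^n\widetilde f$, so $X^{\deg P}\widetilde P$ is proportional to $P$. It follows that all roots of $H$, or all roots of $P$, are common roots of $f$ and $\widetilde f$.

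Let $\eta$ be such a common root, and put $x=-\eta^n/\beta$, $y=-\alpha\eta^m/\beta$. Then $x+y=1=1/x+1/y$, so $xy=1$ and
\begin{equation}\label{torsion}
(-\eta^n/\beta,\,-\alpha\eta^m/\beta)=(\zeta,\bar\zeta)\quad\text{or}\quad(\bar\zeta,\zeta).
\end{equation}
In particular $\eta\in\mu$. Since $z\notin\mu$, it is the roots of $H$ that satisfy (\ref{torsion}).

Conversely, a solution of (\ref{torsion}) is a root of $f$ in $\mu\subset K$. It is not a root of the irreducible polynomial $P$, so it is a root of $H$. It is simple, because $n\eta^n+m\alpha\eta^m\ne0$. Finally, the solution set of each of the two systems in (\ref{torsion}) is empty or is a coset of the $d$th roots of unity.
\end{proof}

In the excluded case, $y=-z^m/\alpha$ satisfies $y^2=y+1$. For either root $y$, the triad $(z^n,\alpha z^m,\beta)$ has the shape $(1,\tau,-\tau^2)$, which we call \emph{golden}.

\subsection{Reduction to two cases}

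It suffices to show that every finite set $\mathcal S$ of at least two proper shapes carried by $\Gamma$ lies in one family. Indeed, this limits the total number of proper shapes to three.

The ratios of the shapes in $\mathcal S$ generate, together with $\mu$, a group $\mu\times z^{\mathbb Z}$, since the quotient by $\mu$ is finitely generated, torsion free and of rank one. The shapes are proper, so $|z|\ne1$. Elements of this group with equal modulus therefore differ by a factor in $\mu$. Hence each shape in $\mathcal S$ is either $I(\theta)$ with $e^{i\theta}\in\mu$, or a scalene shape
\[
(z^n,\alpha z^m,\beta),\qquad 0<m<n,\quad\alpha,\beta\in\mu .
\]
To a scalene shape we attach the trinomial $X^n+\alpha X^m+\beta$, which vanishes at $z$. Different shapes have different trinomials.

Suppose that some shape in $\mathcal S$ is scalene and not golden. The lemma gives $P(0)=\beta/H(0)\in\mu$. It follows that
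\begin{equation}\label{nopower}
z^h\notin K\qquad\text{for all }h\ge1 .
\end{equation}
Otherwise $P$ would divide $X^h-z^h$, so its roots would lie in $\mu z$, and $P(0)\in\mu$ would give $z\in\mu$.

The ratios of the isosceles and golden shapes all lie in $K$, and each of these shapes has a ratio of modulus other than $1$. By (\ref{nopower}), none of them can then belong to $\mathcal S$. Thus either all shapes in $\mathcal S$ are isosceles or golden, or none is.

\subsection{Isosceles and golden shapes}

Assign to $I(\theta)$ the number $b=|1-e^{i\theta}|^2=4\sin^2(\theta/2)$, which determines $\theta$. Assign $b=\tau^2$ to the golden shape. Each $b$ is an algebraic integer other than $1$ with all conjugates in $(0,4]$, and each is a power of $|z|$. These numbers therefore generate an infinite cyclic group. Its generator $u$ is a product of their powers, so all conjugates of $u$ are positive.

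Suppose that some $b$ equals $u^h$ with $|h|\ge2$. Inverting $u$ if necessary, take $h\ge2$. Then $u$ is an algebraic integer with conjugates in $(0,2]$. The nonzero algebraic integer $u-1$ has conjugates in $(-1,1]$ and norm of modulus at least $1$, so $u=2$. Every $b$ is then $2$ or $4$, which gives the binary family.

Otherwise every $b$ equals $u$ or $1/u$. If the golden shape is present, every $b$ is $\tau^{2}=4\sin^254^\circ$ or $\tau^{-2}=4\sin^218^\circ$, which gives the Penrose family.

If the golden shape is absent, $\mathcal S$ consists of two isosceles shapes with values $b$ and $1/b$. Then $b$ is a unit and all its conjugates are at least $1/4$. Let $M$ be the order of the corresponding $e^{i\theta}$. One conjugate of $b$ is $4\sin^2(\pi/M)$, so $M<4\pi$, that is, $M\le12$. Also $M\ne6$, since $b\ne1$. Finally, $M$ is not a power of a prime $p$, since $1-e^{i\theta}$ would then have norm $p$. This leaves two possibilities. For $M=10$ we have $b=\tau^{\pm2}$, which is in the Penrose family. For $M=12$ we have $b=2\pm\sqrt3$, which gives the dodecagonal family.

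\subsection{The remaining scalene shapes}

Now the lemma applies to the trinomial $f$ of every shape in $\mathcal S$, always with the same $P$. It shows that $P\in K[X^d]$. Conversely, suppose that $P\in K[X^h]$. Then $f(\xi z)=0$ whenever $\xi^h=1$. Averaging over these $\xi$ deletes from $f(z)=0$ the terms whose exponents are not multiples of $h$. No term can be deleted, because $\beta\ne0$ and $z\notin\mu$. So $h$ divides $d$.

Thus $d$ is determined by $P$ and is the same for all our trinomials. Replacing $z$ by $z^d$, we may assume $d=1$. Write
\[
P=\sum_{i=0}^Dc_iX^i,\qquad c_D=1,
\]
where $D\ge2$ by (\ref{nopower}). Each trinomial has degree $n=D+e$, where $e=\deg H\in\{0,1,2\}$. We call $e$ its \emph{type}. The only possible trinomial of type $0$ is $P$ itself.

\medskip\noindent\emph{Type 1.} Here $f=(X-\eta)P$ with $\eta\in\mu$. The trinomial $\eta^{-n}f(\eta X)$ vanishes at $1$ and has coefficients of modulus one. So it equals $(X^n-1)+\omega(X^m-1)$ for a primitive cube root of unity $\omega$. Dividing by $X-1$ gives
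\[
\eta^{-D}P(\eta X)=X^D+\dots+X^m+(1+\omega)(X^{m-1}+\dots+1).
\]
Hence all $c_i$ are nonzero, and the ratios $\lambda_i=c_{i-1}/c_i$, $1\le i\le D$, satisfy
\begin{equation}\label{ratios}
\lambda_i=\eta\quad(i\ne m),\qquad \lambda_m=(1+\omega)\eta .
\end{equation}
Note that $1+\omega$ is a primitive sixth root of unity.

\medskip\noindent\emph{Type 2.} The two roots of $H$ solve the two different systems in (\ref{torsion}). If $\kappa$ is their ratio, then $\kappa^n$ and $\kappa^m$ are the two primitive cube roots of unity. As $\gcd(n,m)=1$, the number $\kappa$ is itself a primitive cube root of unity, and $\{n,m\}\equiv\{1,2\}\pmod 3$. Since $n\ge4$ and $(n,m)\ne(4,2)$, we have $n\ge5$ and $D\ge3$.

Write the two roots as $\kappa\eta$ and $\kappa^2\eta$. Then $X^2+X+1$ divides $\eta^{-n}f(\eta X)$. Reduction modulo $X^3-1$ shows that the three coefficients of this trinomial are equal. Thus
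\begin{equation}\label{Q}
Q(X):=\eta^{-D}P(\eta X)=\frac{X^n+X^m+1}{X^2+X+1}.
\end{equation}
We have $Q(0)=Q(1)=1$. The coefficient of $X$ in $Q$ is $-1$ if $m>1$ and is $0$ if $m=1$. In the latter case the coefficient of $X^{D-1}$ is $-1$. So $\eta=-c_0/c_1$ if $c_1\ne0$, and $\eta=-c_{D-1}$ otherwise. Hence $P$ determines $f=(X^2+\eta X+\eta^2)P$, and there is at most one trinomial of type $2$.

Types $1$ and $2$ cannot occur together. Indeed, $Q$ is real, so all quotients $\lambda_i/\lambda_j$ would be real, contrary to (\ref{ratios}).

\medskip\noindent\emph{Suppose that type 2 occurs.} Since $|\mathcal S|\ge2$, there is exactly one other trinomial, namely $P$. From $Q(0)=Q(1)=1$ we get $Q=X^D-X^j+1$. Replacing $z$ by $1/z$ preserves types and changes $m$ to $n-m$, so we may assume $m>1$. Then $j=1$, and (\ref{Q}) becomes
\[
X^n+X^m+1=X^{D+2}+X^{D+1}+X^D-X^3+1 .
\]
The negative term must cancel, and $D\ge3$, so $D=3$. With $\sigma=z/\eta$ we obtain the plastic family.

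\medskip\noindent\emph{Suppose that type 2 does not occur.} Then type $1$ occurs. If $D\ge3$, then by (\ref{ratios}) $\eta$ is the value taken by a majority of the $\lambda_i$, so there is only one trinomial of type $1$. There is none of type $0$, because $P$ has at least four terms. This contradicts $|\mathcal S|\ge2$.

Hence $D=2$. By (\ref{ratios}), $\zeta=\lambda_1/\lambda_2$ is a primitive sixth root of unity, and the only possible trinomials are $P$, $(X-\lambda_2)P$ and $(X-\lambda_1)P$. After the substitution $X\mapsto\lambda_2X$ they are proportional to
\begin{align*}
&X^2+X+\zeta,\\
&(X-1)(X^2+X+\zeta)=X^3+\zeta^2X-\zeta,\\
&(X-\zeta)(X^2+X+\zeta)=X^3-\zeta^2X^2-\zeta^2 .
\end{align*}
We were free to choose $|z|>1$ in this case. With $w=z/\lambda_2$ we obtain the quartic family. This completes the classification.

\subsection{The count}

Apply the classification to $\mu\Gamma$, which carries the shape of every solution in $\Gamma$. There are at most three proper shapes, so
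\[
\nu(\Gamma)\le\nu(\mu\Gamma)\le2+3\cdot6=20 .
\]
In the case of equality, $\Gamma$ contains $\zeta$ and all ratios of the Penrose family or of a quartic family. It then contains $\Lambda(30,\tau)$ or $\Lambda(6,w)$, respectively.

Conversely, the identities
\[
e^{i\pi/5}-1=\tau^{-1}e^{3\pi i/5},\qquad e^{3\pi i/5}-1=\tau e^{4\pi i/5}
\]
show that $\Lambda(10,\tau)$ carries the whole Penrose family. So $\nu(\Lambda(10,\tau))=18$ and $\nu(\Lambda(30,\tau))=20$.

A root $w$ of $X^2+X+\zeta$ cannot have modulus one. If it did, $(w^2,w,\zeta)$ would be equilateral, so $w$ would be a primitive cube root of unity and $\zeta=1$. The two roots have product $\zeta$, so exactly one has modulus $\rho>1$. The three quartic shapes have lengths $(1,\rho,\rho^2)$, $(1,\rho,\rho^3)$ and $(1,\rho^2,\rho^3)$, and are therefore distinct. Thus $\nu(\Lambda(6,w))=20$, and Theorem 1 is proved. \qed

\section{Derivation of prediction (b)}

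The sum in (\ref{euler}) has at most $20$ terms, and its coefficients are scale invariant. It defines a bounded quadratic map of $\ell^2(\Lambda)$, so local solutions exist and are unique.

\medskip\noindent(i) A triad $(k_1,k_2,k_3)$ contributes to $d|\Omega_{k_3}|^2/dt$ the amount
\begin{equation}\label{transfer}
2\Delta\bigl(|k_2|^{-2}-|k_1|^{-2}\bigr)\operatorname{Re}(\Omega_{k_1}\Omega_{k_2}\Omega_{k_3}),
\end{equation}
where $\Delta=k_1\times k_2=k_2\times k_3=k_3\times k_1$. Its contributions at $k_1$ and $k_2$ follow by cyclic permutation. The three contributions sum to zero, so the $\ell^2$ norm is conserved and solutions are global.

A collinear triad has $\Delta=0$. If $|k_1|=|k_2|$, then $k_3$ receives nothing, and the other two contributions cancel within one shell. So only non-collinear scalene triads can change a shell energy.

Conversely, given such a triad, take $\Omega=1$ at $\pm k_1,\pm k_2,\pm k_3$ and $\Omega=0$ elsewhere. The only non-collinear triads in this support are $\pm(k_1,k_2,k_3)$, and they contribute equally. By (\ref{transfer}), the energy of the shell of $k_3$ has a nonzero initial derivative.

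\medskip\noindent(ii) If $\arg z\in\pi\mathbb Q$, the rank one group $\mu\Lambda=\mu\rho^{\mathbb Z}$ is invariant under complex conjugation. Suppose that it carries a non-collinear scalene shape. It then also carries the mirror image. This is a different shape, because the ratio of the middle vector to the shortest one is not real.

We thus have two different scalene shapes with the same length ratios, and no family in Theorem 1 contains such a pair. The first three families have at most one scalene member. In the plastic family the longest and shortest vectors differ by three and by five powers of $|\sigma|$, respectively. The quartic lengths were listed above. By (i), $\Lambda$ is not cascading.

A lattice containing $\tau$ has $\arg z\in\pi\mathbb Q$. A lattice containing $\Lambda(6,w)$ carries the scalene shape $(w^2,w,\zeta)$, which is not collinear because $w$ is not real. With Theorem 1 this gives the last assertion.

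\medskip\noindent(iii) Equilateral triads contribute nothing to (\ref{euler}). Let the proper shape have lengths $a,b,c$. For $\Omega_k=|k|^s$, the right side of (\ref{euler}) is
\[
|k|^{2s}\Delta\,(abc)^s\bigl[(b^{-2}-a^{-2})c^{-3s}+(c^{-2}-b^{-2})a^{-3s}+(a^{-2}-c^{-2})b^{-3s}\bigr],
\]
with $\Delta\ne0$. The bracket vanishes exactly when the graph of $v\mapsto v^{3s/2}$ has collinear points above the three distinct values $v=a^{-2},b^{-2},c^{-2}$. The graph is a line when $3s/2$ is $0$ or $1$, and is strictly convex or strictly concave otherwise. \qed

\section{Derivation of prediction (c)}

We use the standard representation of second moments by a jump process, as in the stochastic dyadic model [11]. The rates are symmetric and satisfy $r(gk,gq)=|g|^\gamma r(k,q)$ for $g\in\Lambda$. Hence $r(1,1/x)=|x|^{-\gamma}r(1,x)$, and
\begin{equation}\label{V}
V=\sum_{|x|>1}r(1,x)\,j(x)\,(1-|x|^{-\gamma})>0 .
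\end{equation}

Put $R=\sum_xr(1,x)$. Consider the process that waits at $k$ for an exponential time of rate $R|k|^\gamma$ and then jumps to $kx$ with probability $r(1,x)/R$. Kill it when its jumps accumulate, and let $p_t(q,n)$ be the probability that, starting from $q$, it is in shell $n$ at time $t$. Equation (\ref{tracer}) is its forward equation with a source, so
\[
S_n(t)=\sum_qC_q(0)\,p_t(q,n)+\sum_qF_q\int_0^tp_{t'}(q,n)\,dt' .
\]

The successive shell indices form a random walk with bounded steps of mean $V/R>0$. By the law of large numbers, the mean waiting times along the walk almost surely have a finite sum. The lifetime is therefore finite, and the first term tends to zero by dominated convergence. The second term increases to
\[
S_n^*=\varepsilon\,U_n\,\rho^{-\gamma n}/R,
\]
where $U_n$ is the expected number of visits to $n$ by the walk started at $0$.

The renewal theorem on the line [12, Section XI.9] states that, for an integer random walk with finite positive mean whose steps generate $\mathbb Z$, the numbers $U_n$ tend to the reciprocal of the mean as $n\to+\infty$. Thus $U_n\to R/V$, which gives the asymptotic law.

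On the Penrose lattice, Theorem 1 shows that the only non-collinear shapes are $I(36^\circ)$ and $I(108^\circ)$. The steps are therefore $0$ and $\pm1$, and the walk almost surely hits every $n\ge0$. Hence $U_n=U_0=R/V$ for all $n\ge0$. The nonzero terms of (\ref{V}) come from
\[
x=\tau e^{\pm2\pi i/5},\quad r(1,x)=\tau^\gamma\sin^236^\circ,
\qquad\text{and}\qquad
x=\tau e^{\pm\pi i/5},\quad r(1,x)=\tau^2\sin^236^\circ .
\]
Their sum gives the stated constant. \qed

\section{Conclusion}

Read as a statement about wave vectors, the picture in [1] is partly confirmed and partly ruled out. The Penrose triangles give one of only two maximal interaction patterns, up to reflection, and a barotropic cascade on a lattice $\Lambda(N,z)$ does require a true spiral. The two features cannot occur together. The maximal pattern that exchanges energy between scales is the six-armed spiral generated by $w^2+w+\zeta=0$.

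Theorems 2 and 3 concern the lattice equations (\ref{euler}) and (\ref{tracer}), not the full equations of the atmosphere, and the stirring exponent $\gamma$ is prescribed. We make no claim about the quantum and gravitational analogies in [1].

\begin{thebibliography}{99}
\bibitem{1} A. M. Selvam, Universal quantification for self-organized criticality in atmospheric flows, arXiv:chao-dyn/9710004.
\bibitem{2} \"O. D. G\"urcan, S. Xu and P. Morel, Spiral chains in wavenumber space of two dimensional turbulence, arXiv:1903.09494.
\bibitem{3} C. S. Campolina and A. A. Mailybaev, Fluid dynamics on logarithmic lattices, arXiv:2005.14027.
\bibitem{4} M. Przybylski and L. Przybylski, Finite sets of reals whose distances lie in one geometric progression: a rank-one analogue of Lenstra's constant, arXiv:2612.30182.
\bibitem{5} W. Ljunggren, On the irreducibility of certain trinomials and quadrinomials, Math. Scand. 8 (1960) 65.
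\bibitem{6} T. Nagell, Sur un type particulier d'unit\'es alg\'ebriques, Ark. Mat. 8 (1969) 163, and the earlier papers cited there.
\bibitem{7} H. W. Lenstra, Jr., Euclidean number fields of large degree, Invent. Math. 38 (1977) 237.
\bibitem{8} F. Beukers and H. P. Schlickewei, The equation $x+y=1$ in finitely generated groups, Acta Arith. 78 (1996) 189.
\bibitem{9} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, Phys. Fluids 11 (1968) 945.
\bibitem{10} J. W. S. Cassels, On a conjecture of R. M. Robinson about sums of roots of unity, J. Reine Angew. Math. 238 (1969) 112.
\bibitem{11} D. Barbato, F. Flandoli and F. Morandin, Anomalous dissipation in a stochastic inviscid dyadic model, Ann. Appl. Probab. 21 (2011) 2424.
\bibitem{12} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\end{thebibliography}

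\end{document}
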